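\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CT}{\mathrm{CT}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\im}{Im}

\title{Constant term representations of the sporadic Ap\'ery-like sequences: the two exceptional cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky expressed 14 of the 15 sporadic Ap\'ery-like sequences as constant terms of powers of a Laurent polynomial whose Newton polytope has no interior integral point besides the origin. We give such a polynomial for the remaining sequence $(\eta)$, answering a question of Straub. Consequently, all 15 sequences satisfy the Dwork congruences and Delaygue's bound on $p$-adic valuations.

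For 13 of the sequences, Gorodetsky's polynomials are in addition products of factors with coefficients in $\{-1,0,1\}$. We prove that for the other two, $\mathbf F$ and $(\eta)$, no Laurent polynomial in any number of variables has both properties. This determines the exact range of validity of each part of his theorem.
\end{abstract}

\section{Introduction}
The denominators in Ap\'ery's approximations to $\zeta(2)$ and $\zeta(3)$ come from integral solutions of recurrences of the shapes
\begin{align}
(n+1)^2u_{n+1}&=(An^2+An+\lambda)u_n-Bn^2u_{n-1},\label{eq:rec2}\\
(n+1)^3u_{n+1}&=(2n+1)(an^2+an+b)u_n-n(cn^2+c')u_{n-1},\label{eq:rec3}
\end{align}
with $u_{-1}=0$ and $u_0=1$. The generating function $U(t)=\sum_{n\ge0}u_nt^n$ solves a differential equation of order $k=2$ in the first case and $k=3$ in the second. We call $k$ the order of the sequence.

\subsection{Sporadic sequences}
Searches for integral solutions by Zagier \cite{zagier}, Almkvist and Zudilin \cite{az} and Cooper \cite{cooper} produced 15 sporadic sequences. They are $\mathbf A,\ldots,\mathbf F$, of order 2, and $(\alpha)$, $(\gamma)$, $(\delta)$, $(\epsilon)$, $(\zeta)$, $(\eta)$, $s_7$, $s_{10}$, $s_{18}$, of order 3. Full tables appear in \cite{gor}. The following two concern us most.
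\begin{center}
\begin{tabular}{||c c c||}
\hline
Name & Parameters & $u_0,u_1,\ldots$\\
\hline\hline
$\mathbf F$ & $(A,B,\lambda)=(17,72,6)$ & $1,6,42,312,\ldots$\\
$(\eta)$ & $(a,b,c,c')=(11,5,125,0)$ & $1,5,35,275,2275,19255,\ldots$\\
\hline
\end{tabular}
\end{center}
Write $\CT$ for the constant term. A Laurent polynomial $\Lambda$ in $x_1,\ldots,x_d$ \emph{represents} $\{u_n\}$ if $u_n=\CT(\Lambda^n)$ for all $n$. Gorodetsky \cite{gor} considered three conditions on $\Lambda$.
\begin{enumerate}
\item[(1)] $\Lambda$ is a product of Laurent polynomials with coefficients in $\{-1,0,1\}$.
\item[(2)] $x_1\cdots x_d\Lambda$ is a polynomial.
\item[(3)] The origin is the unique interior integral point of the Newton polytope of $\Lambda$.
\end{enumerate}
Condition (1) yields the binomial sums behind the supercongruences of \cite{gor,straub1}, and (3) yields congruences of Lucas and Dwork type. By \cite[Thm.~1.1]{gor}, each sporadic sequence other than $\mathbf F$ and $(\eta)$ is represented by a polynomial in $k$ variables satisfying all three conditions. The same paper obtains (2) and (3) together for $\mathbf F$, and (1) and (2) together for $(\eta)$.

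Two problems were left open. The first is whether (3) can be achieved for $(\eta)$ at all. Straub raised it again in \cite{straub1}, and in \cite[\S2]{straub2} as a test case for a general question on Lucas congruences. The second is whether the three conditions can hold together for $\mathbf F$ or for $(\eta)$.

\subsection{Main results}
We settle both problems.

\begin{thm}\label{thm:exist}
Every one of the 15 sporadic sequences is represented by a Laurent polynomial in $k$ variables, with integer coefficients, satisfying \textup{(2)} and \textup{(3)}. For $(\eta)$ one may take
\begin{equation}\label{eq:poly}
\Lambda=\frac{(z-1)^2+5xy(z-1)+x^2y^2(x+y+5)}{xyz}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:no}
Neither $\mathbf F$ nor $(\eta)$ is represented by a Laurent polynomial, in any number of variables, satisfying both \textup{(1)} and \textup{(3)}. Hence a sporadic sequence has a representation satisfying \textup{(1)--(3)} if and only if it is neither $\mathbf F$ nor $(\eta)$.
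\end{thm}

Theorem~\ref{thm:no} is unchanged if the interior in (3) is taken to be the relative interior, since a monomial substitution then removes the superfluous variables.

Theorem~\ref{thm:exist} is proved in \S\ref{sec:rep}. Most of the work lies in Theorem~\ref{thm:no} for $(\eta)$. In \S\ref{sec:periods} we use the monodromy of $U$ to show that $d=3$, that the dual of the Newton polytope has normalized volume $50/N$ for an integer $N$, and that certain products of coefficients of the factors are $N$th roots of unity. In \S\ref{sec:proof} we combine this with $u_1=5$ to force $N=10$ and to reduce to factorizations of quartic forms, which are excluded directly. No computer calculation is used.

\section{Further results}
Samol and van Straten \cite{svs} (see also Mellit and Vlasenko \cite{mv}) proved that a sequence represented by an integral Laurent polynomial satisfying (3) obeys the Dwork congruences
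\begin{equation}\label{eq:d3}
u_{n+mp^s}\,u_{\lfloor n/p\rfloor}\equiv u_n\,u_{\lfloor (n+mp^s)/p\rfloor}\bmod p^s
\end{equation}
for all primes $p$ and all $n,m,s\ge0$.

Let $\alpha_p(n)$ count the base-$p$ digits $i$ of $n$ with $p\mid u_i$. Delaygue \cite[Thm.~2]{del} proved $v_p(u_n)\ge\alpha_p(n)$ for such sequences, under a condition on the differential equation. His condition holds if $U$ is annihilated by $\theta^3+tR_1(\theta)+t^2R_2(\theta)$, where $\theta=t\frac{d}{dt}$, $R_1,R_2\in\ZZ[X]$ and $(X+1)^2\mid R_2$. For $(\eta)$ we have $R_2=125(X+1)^3$. Theorem~\ref{thm:exist} therefore removes the exception from the two corollaries in \cite[\S2]{gor}.

\begin{cor}
All 15 sporadic sequences satisfy \eqref{eq:d3} and $v_p(u_n)\ge\alpha_p(n)$, for every prime $p$.
\end{cor}

The case $s=1$ of \eqref{eq:d3} recovers the Lucas congruences for $(\eta)$, first proved by Malik and Straub \cite{ms}. Beukers, Tsai and Ye \cite{bty} give a modular approach to Lucas congruences.

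\section{A constant term representation for \texorpdfstring{$(\eta)$}{(eta)}}\label{sec:rep}
\subsection{Review of modular parametrizations}\label{sec:mod}
Let $q=e^{2\pi i\tau}$. For each sporadic sequence there are a subgroup $\Gamma\subset SL_2(\ZZ)$ of finite index and a modular function $t=\pm q+O(q^2)$ for $\Gamma$ such that $U(t(\tau))$ is a modular form of weight $k-1$ for $\Gamma$ \cite{zagier,cooper,book}. The analytic continuations of $U$ thus span the space
\begin{equation}\label{eq:sol}
U\cdot\{\text{polynomials in $\tau$ of degree}\le k-1\},
\end{equation}
on which $\Gamma$ acts irreducibly.

For $(\eta)$, put
\[
h=q\prod_{j\ge1}\frac{(1-q^{5j})^6}{(1-q^j)^6},\qquad Z=\prod_{j\ge1}\frac{(1-q^j)^5}{1-q^{5j}}.
\]
The function $h$ is invariant under $\Gamma_0(5)$, and $Z$ has weight 2 on $\Gamma_0(5)$ with a character of order 2. We use the following known identities (see \cite{book}), in which $E_4$ and $\Delta$ are the usual forms of level 1:
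\begin{equation}\label{eq:known}
U(-h)=Z,\qquad E_4(5\tau)=Z^2(1+10h+5h^2),\qquad
E_4^{1/2}=\sum_{n\ge0}\frac{(6n)!}{(3n)!\,n!^3}\Big(\frac{\Delta}{E_4^3}\Big)^n.
\end{equation}
The second is Ramanujan's, and the third combines formulas of Fricke and Clausen.

\subsection{Proof of Theorem~\ref{thm:exist}}
By \cite[Thm.~1.1]{gor} only $(\eta)$ needs treatment. Put $t=-h$ and $Q=1-10t+5t^2$. Evaluating the last identity of \eqref{eq:known} at $5\tau$ and using $\Delta(5\tau)=h^5Z^6$, we get
\begin{equation}\label{eq:hyp}
U(t)=Q^{-1/2}\sum_{n\ge0}\frac{(6n)!}{(3n)!\,n!^3}\Big(\frac{-t^5}{Q^3}\Big)^n.
\end{equation}
Write \eqref{eq:poly} as $\Lambda=\Lambda_1z+\Lambda_0+\Lambda_{-1}z^{-1}$, where
\[
\Lambda_1=\frac1{xy},\qquad \Lambda_0=5-\frac2{xy},\qquad \Lambda_{-1}=\frac1{xy}-5+xy(x+y+5).
\]
The constant term of $1/(1-t\Lambda)$ with respect to $z$ is the reciprocal of the square root of
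\[
(1-t\Lambda_0)^2-4t^2\Lambda_1\Lambda_{-1}=Q-4\Big(t^2x+t^2y-\frac t{xy}\Big).
\]
Therefore
\[
\sum_{n\ge0}\CT(\Lambda^n)t^n=Q^{-1/2}\sum_{m\ge0}\binom{2m}{m}Q^{-m}\,\CT\Big(\Big(t^2x+t^2y-\frac t{xy}\Big)^m\Big).
\]
The last constant term is $(-t^5)^n(3n)!/n!^3$ if $m=3n$, and is zero if $3\nmid m$. So the sum equals \eqref{eq:hyp}.

Condition (2) is clear. The Newton polytope is the tetrahedron with vertices $(-1,-1,\pm1)$, $(2,1,-1)$ and $(1,2,-1)$. In coordinates $(i,j,l)$ it is given by
\[
l\ge-1,\qquad 2i+2j+5l\le1,\qquad 2i-3j\le1,\qquad 2j-3i\le1.
\]
An integral point is interior exactly when it satisfies these inequalities with all right-hand sides replaced by $0$. The last two then give $i+j\ge0$, so the first two give $l=i+j=0$, and finally $i=j=0$. \qed

\section{Periods}\label{sec:periods}
In this section $\Lambda\in\CC[x_1^{\pm1},\ldots,x_d^{\pm1}]$ satisfies (3) and represents a sporadic sequence of order $k$. Let $P$ be its Newton polytope, and put
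\[
P^*=\{\rho\in\RR^d:\langle\rho,m\rangle\ge-1\text{ for all }m\in P\},\qquad V=\Vol(P^*),
\]
where $\Vol$ is $d!$ times Euclidean volume. Condition (3) gives
\begin{equation}\label{eq:empty}
cP\cap\ZZ^d=\{0\}\qquad(0\le c<1).
\end{equation}
In particular, the nonzero integral points of $P$ are primitive. If $d=1$ then $P=[-1,1]$ and $U^{-2}$ is a polynomial, contrary to \eqref{eq:sol}. So $d\ge2$.

Two ideas from mirror symmetry guide this section. Volumes of polytopes govern the leading asymptotics of periods (see \cite{agis,yam}), and suitable cycles have logarithms of monomials in the coefficients as periods (Ruddat and Siebert \cite{rs}). Since a product of Laurent polynomials can be very degenerate, we prove what we need without any genericity assumption.

\subsection{The volume of the dual polytope}
Let $T=(\CC^*)^d$, $\Omega=\bigwedge_j dx_j/x_j$ and $\Log x=(\log|x_j|)_j$. Let $\mu=\prod_jd\log|x_j|\,d\arg x_j$ be the Haar measure on $T$.

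\begin{lem}\label{lem:measure}
As $R\to\infty$, we have $\mu\{|\Lambda|\le R\}=(2\pi)^d\,V\log^dR/d!+O(\log^{d-1}R)$.
\end{lem}
\begin{proof}
Let $\phi(w)=\max_{m\in P}\langle w,m\rangle$, so that $\{\phi\le1\}=-P^*$. On $\Log^{-1}(w)$, the function $\Lambda$ is a trigonometric polynomial with fixed support and largest coefficient $\asymp e^{\phi(w)}$. So $|\Lambda|\le R$ on all of this torus if $\phi(w)\le\log R-C$, for a constant $C$.

A trigonometric polynomial with fixed support and largest coefficient $1$ has modulus at most $\varepsilon$ on a set of measure $O(\varepsilon^\kappa)$, where $\kappa>0$ and the implied constant depend only on the support. This standard bound follows by factoring in one variable and inducting on $d$. Hence the remaining $w$ contribute
\[
\ll\int_{\phi(w)>\log R-C}e^{-\kappa(\phi(w)-\log R)}\,dw\ll\log^{d-1}R.\qedhere
\]
\end{proof}

Choose a smooth projective compactification $Y$ of $T$, with simple normal crossing boundary, such that $\Lambda$ extends to a morphism $Y\to\mathbb P^1$. We restrict $t\in\CC^*$ to the complement of a finite set, so that the fibres $S_t=\Lambda^{-1}(1/t)$ form a smooth family and $S_t\cap T$ is dense in $S_t$.

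The form $\Omega$ has at most simple poles along the boundary. On each of its polar components $\Lambda=\infty$, since otherwise $\mu\{|\Lambda|\le R\}$ would be infinite for large $R$. Thus
\[
\Omega_t=\frac{\Omega}{1-t\Lambda}
\]
is holomorphic on $Y\setminus S_t$, and its residue $\omega_t$ is a holomorphic form on $S_t$. A \emph{period} is a function $\int_\sigma\omega_t$, where $\sigma\in H_{d-1}(S_t,\ZZ)$ is a locally constant class.

\begin{lem}\label{lem:hodge}
\begin{enumerate}
\item[\textup{(a)}] $S_t$ is connected and $H^{d-1,0}(S_t)=\CC\omega_t$.
\item[\textup{(b)}] For small $t$ there is a compact torus $\gamma\subset S_t\cap T$, of self-intersection $0$, with period $(2\pi i)^{d-1}U(t)$.
\item[\textup{(c)}] Every period lies in the space \eqref{eq:sol}.
\end{enumerate}
\end{lem}
\begin{proof}
(a) As $Y$ is rational, $H^1(Y,K_Y)=0$. So every holomorphic top form on $S_t$ is the residue of a form $G\Omega_t$ that is holomorphic off $S_t$, with $G$ a Laurent polynomial. For primitive $\rho\in\ZZ^d$, the function $\Lambda$ has a pole along the toric divisor attached to $\rho$. The centre of this divisor on $Y$ therefore misses $S_t$, and $G\Omega_t$ has nonnegative order along the divisor. This says that $\langle\rho,m\rangle\ge1+\min_P\rho$ for every exponent $m$ of $G$. So these exponents are interior to $P$, and $G$ is constant. Connectedness follows, because $\omega_t$ is nonzero on every component.

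(b) Let $v$ be a vertex of $P$. It is primitive, so we may assume that its term in $\Lambda$ is $ax_1$. Choose $\nu\in\RR^d$, with $\nu_1=1$, whose maximum on $P$ is attained only at $v$, and put $w=-\nu\log|ta|$. As $t\to0$, we have $t\Lambda=tax_1(1+o(1))$ uniformly for $\Log x$ at bounded distance from $w+\RR_{\ge0}\nu$.

By Rouch\'e's theorem, for $(x_2,\ldots,x_d)$ near the torus $\{\log|x_j|=w_j,\ j\ge2\}$ the equation $t\Lambda=1$ has exactly one solution with $|\log|x_1|-w_1|\le1$. Let $\gamma$ be the graph of this solution over the torus. Changing the radii moves $\gamma$ off itself. The tube around $\gamma$ is homologous to the difference of the tori $\Log^{-1}(w\pm(1,0,\ldots,0))$. On the inner one $|t\Lambda|<1$, and $\Omega_t$ integrates to $(2\pi i)^dU(t)$. On the outer one the integral is $0$, as we see by pushing it to infinity in the direction $\nu$. A suitable orientation of $\gamma$ gives (b).

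(c) A polarizable complex variation of Hodge structure on a smooth quasi-projective base is a direct sum of subvariations that are irreducible as local systems \cite[Prop.~1.13]{deligne}. Apply this to $H^{d-1}(S_t,\CC)$. By (a), $\omega_t$ lies in a single summand. So the complex span of the periods is irreducible under monodromy, and by (b) it contains $U$.
\end{proof}

\begin{proposition}\label{prop:vol}
We have $d=k$. If $k=3$, then every period is of the form $(2\pi i)^2U\cdot(A_2\tau^2+A_1\tau+A_0)$ with $A_2\in\frac V2\ZZ$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:hodge}(c), $\|\omega_t\|^2=|\int_{S_t}\omega_t\wedge\overline{\omega_t}|$ is a Hermitian form in $U,\tau U,\ldots,\tau^{k-1}U$. It depends only on $t$, so it is $\Gamma$-invariant. By Schur's lemma,
\[
\|\omega_t\|^2=c\,|U|^2(\im\tau)^{k-1}
\]
for some $c>0$. Along $S_t$ we have $\Omega=\pm\omega_t\wedge d\Lambda/\Lambda$. Since $2\pi\im\tau\sim-\log|t|$ as $t\to0$, integration over the fibres gives
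\[
\mu\{1\le|\Lambda|\le R\}=2^{1-d}\int_{1/R\le|t|\le1}\|\omega_t\|^2\,d\log|t|\,d\arg t\sim2^{1-d}(2\pi)^{2-k}c\,\frac{\log^kR}{k}.
\]
Comparison with Lemma~\ref{lem:measure} shows that $d=k$, and that $c=2V(2\pi)^4$ if $k=3$.

Let $k=3$ and write $[\omega_t]=(2\pi i)^2U\cdot(e_0+\tau e_1+\tau^2e_2)$, with locally constant classes $e_j$. Polarize $S_t$ by an ample class of $Y$. The $e_j$ are primitive because $\omega_t$ is. So is the Poincar\'e dual of $\gamma$, which we also call $\gamma$, because the ample class is represented by a divisor supported on $Y\setminus T$.

By Lemma~\ref{lem:hodge}(a) and the Hodge--Riemann relations, the form $H(\alpha,\beta)=\int\alpha\wedge\bar\beta$ on primitive cohomology is nondegenerate with exactly two positive eigenvalues. The formula for $\|\omega_t\|^2$ reads
\[
\sum_{i,j}H(e_i,e_j)\tau^i\bar\tau^j=-\frac V2(\tau-\bar\tau)^2.
\]
Thus $H(e_0,e_2)=H(e_2,e_0)=-V/2$ and $H(e_1,e_1)=V$, and the other values vanish. The span of the $e_j$ has signature $(2,1)$, so its orthogonal complement is negative definite.

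By Lemma~\ref{lem:hodge}(b), $H(e_0,\gamma)=1$ and $H(e_1,\gamma)=H(e_2,\gamma)=H(\gamma,\gamma)=0$. Hence $\gamma+\frac2Ve_2$ is an isotropic vector in this complement, and must be zero. The period over $\sigma$ therefore has $A_2=\int_\sigma e_2=-\frac V2(\gamma\cdot\sigma)$.
\end{proof}

\begin{cor}\label{cor:mono}
Suppose that $\Lambda$ represents $(\eta)$. Then $N=50/V$ is an integer. If some period equals $2\pi i(\log c+\ell\log t)+o(1)$ as $t\to0^+$, with $\ell\in\ZZ$ and $c\in\CC^*$, then
\begin{equation}\label{eq:key}
5\mid N\ell\qquad\text{and}\qquad\big((-1)^\ell c\big)^N=1.
\end{equation}
\end{cor}
\begin{proof}
Consider a period $(2\pi i)^2U\cdot(\ell\tau+\beta)$. For $a=1,2$ there is a matrix in $\Gamma_0(5)$ with first column $(a,5)$. Analytic continuation from $\tau$ to its image under this matrix produces a period with $A_2=\pm(5a\ell+25\beta)$. By Proposition~\ref{prop:vol},
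\[
N(a\ell/5+\beta)\in\ZZ\qquad(a=1,2).
\]
So $N\ell/5$ and $N\beta$ are integers. The period over $\gamma$ has $\ell=0$ and $\beta=1$, whence $N\in\ZZ$. Since $t=-q+O(q^2)$, the period in the statement is of the form considered, with $e^{2\pi i\beta}=(-1)^\ell c$.
\end{proof}

\subsection{Periods coming from a factorization}
Now let $d=3$. For each component $E$ of $Y\setminus T$, put $\nu_E=-(\ord_Ex_j)_j\in\ZZ^3$. Call a nonzero vector in $\ZZ^3$ \emph{generic} if it is not a positive multiple of any $\nu_E$.

\begin{lem}\label{lem:tube}
Let $\Sigma$ be a locally finite semialgebraic 3-cycle in $T$ on which $1-t\Lambda$ is bounded away from $0$. Suppose that $\Log\Sigma$ lies at bounded distance from finitely many rays with generic directions. Then $\int_\Sigma\Omega_t=2\pi i\int_\sigma\omega_t$ for some $\sigma\in H_2(S_t,\ZZ)$, and the identity persists for nearby $t$.
\end{lem}
\begin{proof}
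Choose a closed disc $D$ on the unit sphere that contains the directions of the rays in its interior and avoids the directions of the $\nu_E$. Let $W\subset T$ be the preimage under $\Log$ of the union of $\RR_{\ge0}D$ and a closed ball about $0$, so large that $\Sigma\subset W$. The set $W$ is homeomorphic to the product of a closed half-space and a compact torus, so its Borel--Moore homology vanishes.

Let $Y'$ be the singular locus of $Y\setminus T$, a finite union of complex curves. If $x\in T$ tends to a point of $E\setminus Y'$, then $\Log x$ tends to infinity in the direction $\nu_E$. Hence $W$ is closed in $Y\setminus Y'$, and $\Sigma$ is zero in $H_3^{BM}(Y\setminus Y')=H_3(Y,Y')$.

Triangulate $Y$ compatibly with $Y'$ and with the closure $\overline\Sigma$. As $Y'$ contains no 3-simplex, $\overline\Sigma$ is a boundary in $Y$. It is also disjoint from $S_t$. By the exact sequence $H_2(S_t)\to H_3(Y\setminus S_t)\to H_3(Y)$, it is homologous in $Y\setminus S_t$ to the tube around some $\sigma$. This homology has compact support, so it remains valid for nearby $t$. The residue formula finishes the proof.
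\end{proof}

Let $\Lambda=f_1\cdots f_r$ be any factorization, and let $P_i$ be the Newton polytope of $f_i$, so that $P=P_1+\cdots+P_r$. The terms of $f_i$ on an edge of $P_i$, with endpoint $v$ and primitive direction $e$, sum to $x^vg(x^e)$. We call $g$ an \emph{edge polynomial} of $f_i$. Regarding $t$ as a variable, let $\mathcal G$ be the multiplicative group generated by the following monomials:
\begin{enumerate}
\item[(i)] $tax^v$, where $ax^v$ is the term of $\Lambda$ at a vertex of $P$;
\item[(ii)] $(-x^e/\alpha)^j$, where $\alpha$ is a root of multiplicity $j$ of an edge polynomial, with direction $e$, of some $f_i$.
\end{enumerate}
The ratio of the terms of $f_i$ at the two ends of an edge is a product of generators of type (ii). Starting from a vertex of $P$ and moving along edges of the $P_i$, we see that
\begin{equation}\label{eq:vert}
t\prod_{i=1}^ra_ix^{v_i}\in\mathcal G\quad\text{whenever each $a_ix^{v_i}$ is the term of $f_i$ at a vertex of $P_i$.}
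\end{equation}

\begin{proposition}\label{prop:cycles}
If $ct^\ell\in\mathcal G$ with $c\in\CC^*$, then some period equals $2\pi i(\log c+\ell\log t)+o(1)$ as $t\to0^+$, for some value of $\log c$. In particular, \eqref{eq:key} holds if $\Lambda$ represents $(\eta)$.
\end{proposition}
\begin{proof}
For primitive $m$ and $b\in\CC^*$, let $\Theta(bx^m)$ denote any torus of the form
\[
\{bx^m=-1,\ |y_2|=r_2,\ |y_3|=r_3\},
\]
where $(x^m,y_2,y_3)$ are positively oriented monomial coordinates. Orient it by $d\arg y_2\wedge d\arg y_3$. Different radii give tori that are homologous inside the complex surface $bx^m=-1$, on which $\Omega$ vanishes. We construct three kinds of chains.

\emph{A compact chain.} We claim that if $\prod_j(b_jx^{m_j})^{n_j}=c$, then $\sum_j n_j\Theta(b_jx^{m_j})$ bounds a compact chain $C\subset T$ with
\[
\int_C\Omega=-(2\pi i)^2\log c.
\]
Suppose first that all $b_j=1$. On the unit torus consider $\frac1{2\pi}\sum_j n_j\arg(x^{m_j})$, with arguments in $(-\pi,\pi)$. This function is integer-valued, because $\sum_j n_jm_j=0$. It defines a chain with the required boundary, and its integral is $0$ because it is odd under $x\mapsto x^{-1}$. Now move each $b_j$ from $1$ to its given value. The corresponding torus sweeps out a chain on which $\Omega$ integrates to $-(2\pi i)^2\log b_j$. This proves the claim.

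\emph{A chain for a generator of type \textup{(i)}.} Choose a generic $\nu$ whose maximum on $P$ is attained only at $v$, and let
\[
K=\{(\xi^{\nu_1}x_1,\xi^{\nu_2}x_2,\xi^{\nu_3}x_3):\xi\ge1,\ x\in\Theta(ax^v)\},\qquad\partial K=-\Theta(ax^v).
\]
On $K$, the quantity $\varrho=-ax^v$ runs through $[1,\infty)$, and $\Lambda=-\varrho+O(\varrho^{1-\kappa})$ for some $0<\kappa<1$. For $t>0$ we have $t\varrho^{1-\kappa}\le t^\kappa(1+t\varrho)$. So $1-t\Lambda=(1+t\varrho)(1+O(t^\kappa))$ uniformly on $K$, and
\[
\int_K\Omega_t=(2\pi i)^2(1+O(t^\kappa))\int_1^\infty\frac{d\varrho}{\varrho(1+t\varrho)}=-(2\pi i)^2\log t+o(1).
\]

\emph{A chain for a generator of type \textup{(ii)}.} Use monomial coordinates $(s,y_2,y_3)$ with $s=x^e$. Choose a generic $\nu=(0,\nu_2,\nu_3)$ whose maximum on $P_i$ is attained exactly on the edge. For $|y_2|=\xi^{\nu_2}$, $|y_3|=\xi^{\nu_3}$ and $s$ near $\alpha$, we have $x^{-v}f_i=g(s)+O(1/\xi)$. So for $\xi\ge\xi_0$, with $\xi_0$ large, $f_i$ has exactly $j$ roots $s$ near $\alpha$, and they tend to $\alpha$ as $\xi\to\infty$.

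Counted with multiplicity, these roots sweep out a semialgebraic 3-chain in the surface $f_i=0$. At $\xi=\xi_0$, join each root to $\alpha$ by a segment in the $s$-plane. Adding this compact piece gives a chain $K$ with $\partial K=-j\,\Theta(-x^e/\alpha)$.

The form $\Omega$ vanishes on the surfaces $f_i=0$ and $s=\alpha$. By Stokes' theorem, its integral over the compact piece is independent of $\xi_0$. This integral tends to $0$ as $\xi_0\to\infty$, so $\int_K\Omega=0$. As $\Lambda$ vanishes on $K$ outside the compact piece, $\int_K\Omega_t=O(t)$.

Finally, write $ct^\ell$ as a product of generators with exponents $n_j$. The exponents of those of type (i) sum to $\ell$. Let $K_j$ be the corresponding chains, and let $C$ be the compact chain for the relation obtained by setting $t=1$. Then $\Sigma=C+\sum_j n_jK_j$ is a cycle, independent of $t$, which satisfies the hypotheses of Lemma~\ref{lem:tube} for all small $t>0$. We have
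\[
\int_\Sigma\Omega_t=-(2\pi i)^2(\log c+\ell\log t)+o(1),
\]
and the lemma, applied to $-\Sigma$, supplies the period.
\end{proof}

\section{Proof of Theorem~\ref{thm:no}}\label{sec:proof}
Suppose that $\Lambda=f_1\cdots f_r$ satisfies (3) and represents $\mathbf F$ or $(\eta)$, and that the $f_i$ have coefficients in $\{-1,0,1\}$. By Proposition~\ref{prop:vol}, $d=2$ for $\mathbf F$ and $d=3$ for $(\eta)$. After absorbing monomial factors we may assume that $\dim P_i\ge1$ for all $i$.

A \emph{splitting} is a tuple of integral points $m_i\in P_i$ with $\sum_i m_i=0$. Its \emph{weight} is the product of the coefficients of $x^{m_i}$ in $f_i$. The weights lie in $\{-1,0,1\}$ and sum to $u_1$, so at least $u_1$ splittings have weight $1$. Note that $P_i-m_i\subset P$ for every splitting.

\subsection{Auxiliary results}
In the next two lemmas $d=3$ and there are at least five splittings. In particular $r\ge2$.

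\begin{lem}\label{lem:split}
In all but at most four splittings, each $m_i$ is a vertex of $P_i$ or the midpoint of an edge of $P_i$ of lattice length $2$.
\end{lem}
\begin{proof}
If $m_i$ is interior to an edge, then that edge has length 2, because the nonzero integral points of $P_i-m_i$ are primitive. So we must bound the number of splittings in which some $m_i$ is in the relative interior of a face of dimension at least 2.

Take such a splitting, say with $i=1$, and put $P'=P_2+\cdots+P_r$. For $b\in P'$, the point $m_1+b$ is interior to $P$ unless some nonzero linear form is minimized on $P_1$ at $m_1$ and on $P'$ at $b$. By (3), such a form exists for every integral $b\in P'$ other than $b_0=-m_1$, and none exists for $b_0$. Hence the face has dimension 2. Let $\rho$ be a normal that is minimized on it.

Suppose that $\dim P_1=2$. Then $b_0$ is the only integral point of $P'$ at which $\rho$ is neither minimal nor maximal. Any splitting $(m_i')$ has $\rho(m_1')=\rho(m_1)$, so $m_1'=m_1$. If two splittings differ by $e\ne0$ in their $j$th entries, then $b_0\pm e\in P'$. It follows that $|\rho(e)|$ is half the length of the interval $\rho(P')$. So each entry takes at most two values, and at most two entries vary. This allows at most four splittings, a contradiction.

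Thus $\dim P_1=3$, and $b_0$ is the only integral point of $P'$ at which $\rho$ is not minimal. This forces $r=2$. Indeed, a nonminimal vertex of one summand of $P'$ could otherwise be added to two different vertices of the sum of the others. Hence $m_2=b_0$ lies outside the affine span of the other integral points of $P_2$.

As $r=2$, a splitting is determined by $m_2$, so $P_2$ has at least five integral points. At most two of them lie outside the affine span of the others: removing three such points would leave at least two points spanning an affine space of dimension at most $0$. So at most two splittings are exceptional because of $m_1$, and likewise at most two because of $m_2$.
\end{proof}

\begin{lem}\label{lem:dual}
The origin is interior to $\conv(P^*\cap\ZZ^3)$.
\end{lem}
\begin{proof}
For a lattice polytope $\Pi$ and a primitive $\rho\in\ZZ^3$, let $\Pi^\rho$ be the face on which $\rho$ is minimal. Measure its area with respect to the lattice $L=\rho^\perp\cap\ZZ^3$. Let $w_{ij}(\rho)\ge0$ be the mixed area of $P_i^\rho$ and $P_j^\rho$. It is positive exactly when these faces contain nonparallel segments. Call $\rho$ \emph{mixed} if $w_{ij}(\rho)>0$ for some $i\ne j$.

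\emph{The origin is interior to the convex hull of the mixed vectors.} Minkowski's relation $\sum_\rho\area(\Pi^\rho)\rho=0$, applied to $P_i$, $P_j$ and $P_i+P_j$, gives $\sum_\rho w_{ij}(\rho)\rho=0$. So it suffices to show that the mixed vectors span $\RR^3$.

Suppose that all of them are orthogonal to a primitive $e$. The projection of $\Pi$ along $e$ has area proportional to $\sum_\rho\area(\Pi^\rho)|\rho(e)|$. So the projections of $P_i$ and $P_j$ have mixed area $0$ whenever $i\ne j$. Since $\dim P=3$, all the projections but one are points. Say $P_2,\ldots,P_r$ are segments parallel to $e$. A translate of their sum lies in $P$ and contains $0$, so their total lattice length is at most 2. This again allows at most four splittings.

\emph{Every mixed $\rho$ lies in $P^*$.} Suppose instead that $h=-\min_P\rho\ge2$. Take any splitting, and any pair of indices with positive mixed area, say $w_{12}(\rho)>0$. Translate the $P_i$ so that all $m_i=0$, and put $h_i=-\min_{P_i}\rho$. Then $h_i\ge0$ and $\sum_i h_i=h$. We claim that $h_1=h_2=1$ and $h=2$.

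Choose integral points $p_1,p_2$ and nonparallel primitive vectors $a,b\in L$ with
\[
p_1+[0,a]\subset P_1^\rho,\qquad p_2+[0,b]\subset P_2^\rho.
\]
If $h_1=h_2=0$, then both faces contain $0$ and we choose $p_1=p_2=0$. The facet $P^\rho$ contains $p+[0,a]+[0,b]$ for some integral $p$.

Suppose that $a,b$ is a basis of $L$, and pick an integral $y$ with $\rho(y)=1-h$. Then $hy-(h-1)p\in L$. After changing $y$ by an element of $L$, we have $hy=(h-1)p+\alpha a+\beta b$ with $0\le\alpha,\beta\le h-1$. Thus $0\ne y\in\frac{h-1}hP$, contrary to \eqref{eq:empty}.

So the parallelogram $[0,a]+[0,b]$ has an integral point $c$ in its relative interior. The point $p_1+p_2+c$ is nonzero, and it is in the relative interior of a parallelogram in $P$ on which $\rho=-h_1-h_2\le0$. It would be interior to $P$ if $h_1+h_2<h$. Therefore $h_1+h_2=h$.

Suppose that $h_1\ge2$. By \eqref{eq:empty}, the triangle $\conv(0,p_1,p_1+a)\subset P$ has no integral points besides its vertices. So $p_1,a$ extend to a basis of $\ZZ^3$, and the finite group $\ZZ^3/\langle p_1,a,b\rangle$ is cyclic. Take a generator $y=\kappa p_1+\alpha a+\beta b$ with $\kappa,\alpha,\beta\in[0,1)$. We have $\kappa\ne0$, because $\rho(y)$ generates $\ZZ/h_1\ZZ$. Then $\beta\ne0$, because $p_1,a$ extend to a basis. The class of $c$ is a multiple of that of $y$, and $c$ has $p_1$-coordinate $0$ and nonintegral $a$-coordinate. Hence $\alpha\ne0$ and $\alpha\ne\kappa$. Replacing $y$ by $p_1+a+b-y$ if necessary, we get $0<\alpha<\kappa<1$ and $0<\beta<1$. Then $p_2+y$ is interior to the prism
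\[
\conv(0,p_1,p_1+a)+p_2+[0,b]\subset P,
\]
and it is nonzero since $\rho(p_2+y)<0$. This contradicts (3). So $h_1\le1$, and similarly $h_2\le1$, which proves the claim.

For $j\ge3$ we now have $h_j=0$. The claim holds for every pair with positive mixed area, so $w_{1j}(\rho)=w_{2j}(\rho)=0$. Thus $P_j^\rho$ is a single point, namely $m_j$. The claim also holds for every splitting. Consequently a splitting is determined by $m_1$, and $m_1$ lies in a fixed coset of $L$. Among five splittings, two have first entries congruent modulo $2L$. Their difference is a nonzero integral point of $P$ that is not primitive, a contradiction.
\end{proof}

\subsection{Conclusion of proof for \texorpdfstring{$\mathbf F$}{F}}
We use the classification of lattice polygons with one interior integral point \cite{prv}. Each is equivalent to a subpolygon of one of
\[
\conv\{(0,0),(3,0),(0,3)\},\qquad[0,2]^2,\qquad\conv\{(0,0),(4,0),(0,2)\}.
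\]
After homogenizing, $\Lambda$ is a form divided by the product of its variables. The form is, respectively, a ternary cubic, a form of bidegree $(2,2)$, or a form of degree 4 in variables of weights $1,1,2$. The $f_i$ correspond to its factors, and a splitting distributes the variables among the factors according to their degrees.

In the last two cases there are at most four such distributions. In the first there are at most three, unless the cubic is a product of three linear forms, when there are six. As $u_1=6$, we are in this last situation and all six weights are $1$. The coefficient matrix of the linear forms then has entries $\pm1$ and vanishing $2\times2$ minors. After changing signs of variables, $\Lambda=(X_0+X_1+X_2)^3/(X_0X_1X_2)$. This gives $u_2=90$, whereas $u_2=42$.

\subsection{Conclusion of proof for \texorpdfstring{$(\eta)$}{(eta)}}
Here $u_1=5$, so both lemmas apply. We use \eqref{eq:key} freely for elements $ct^\ell\in\mathcal G$, as Proposition~\ref{prop:cycles} permits.

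\emph{Step 1: $V=5$.} By Lemma~\ref{lem:split} there is a splitting of weight $1$ in which each $m_i$ is a vertex or the midpoint of an edge of length 2. Write $2m_i=v_i+v_i'$ with vertices $v_i,v_i'$ of $P_i$. Multiplying the two corresponding elements \eqref{eq:vert}, we find that $t^2$ or $-t^2$ lies in $\mathcal G$. Hence $5\mid N$.

By Lemma~\ref{lem:dual}, $\Pi=\conv(P^*\cap\ZZ^3)$ is a lattice polytope with the origin in its interior. Each of its facets contributes at least $1$ to its volume, so $4\le\Vol(\Pi)\le V=50/N$. Thus $N\in\{5,10\}$.

Next, an edge polynomial $\pm1\pm s\pm s^2$ has distinct roots $\alpha,\beta$ with $\alpha/\beta+\beta/\alpha\in\{-1,-3\}$. The ratio $\alpha/\beta$ lies in $\mathcal G$ and has order 3 or infinite order, contradicting $(\alpha/\beta)^N=1$. Therefore:
\begin{equation}\label{eq:mid}
\text{the coefficient of $f_i$ at the midpoint of any edge of $P_i$ of length 2 is zero.}
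\end{equation}
So our splitting of weight $1$ consists of vertices, and \eqref{eq:vert} gives $t\in\mathcal G$. Hence $(-1)^N=1$. We conclude that $N=10$ and $V=5$.

\emph{Step 2: reduction to quartic forms.} Suppose that $\Vol(\Pi)=5$. Then $\Pi=P^*$, so every facet of $\Pi$ is at lattice distance 1 from the origin. Cutting the facets into unimodular triangles then triangulates a sphere with five triangles, which is impossible as the number of triangles must be even.

So $\Vol(\Pi)=4$. It follows that $\Pi$ is a tetrahedron, that any three of its vertices $\rho_0,\ldots,\rho_3$ form a basis of $\ZZ^3$, and that $\sum_j\rho_j=0$. The substitution $x^m\mapsto\prod_jX_j^{\langle\rho_j,m\rangle}$ turns $\Lambda$ into
\[
\Lambda=\frac{\Phi(X_0,X_1,X_2,X_3)}{X_0X_1X_2X_3},
\]
where $\Phi$ is a quartic form not divisible by any $X_j$. After multiplication by monomials, the $f_i$ become forms with product $\Phi$.

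The vector $-\rho_j$ is the sum of the other three vertices. Consider the part of $P^*$ in the cone that these three span. Its volume is at least $1$. It is at least $3/2$ if $\deg_{X_j}\Phi\le3$, since then $-\rho_j/2\in P^*$. It is at least $3$ if $\deg_{X_j}\Phi\le2$, since then $-\rho_j\in P^*$. These four volumes sum to 5, so after renumbering
\begin{equation}\label{eq:deg}
\deg_{X_0}\Phi=\deg_{X_1}\Phi=4,\qquad\deg_{X_2}\Phi\ge3,\qquad\deg_{X_3}\Phi\ge3.
\end{equation}
In particular, every factor contains a pure power of $X_0$ and a pure power of $X_1$. Also, by \eqref{eq:mid}, a quadratic factor containing $X_i^2$ and $X_j^2$ does not contain $X_iX_j$.

\emph{Step 3: the coefficient $u_1$ of $X_0X_1X_2X_3$ in $\Phi$ is not 5.} We go through the possible degrees of the factors. For degrees $(1,3)$ there are at most four splittings. For degrees $(2,2)$, neither factor contains $X_0X_1$, so at most four splittings have nonzero weight. For degrees $(1,1,1,1)$, the number $u_1$ is the permanent of a matrix in which two columns have only odd entries. The permanent is congruent to the determinant modulo 2, so it is even.

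It remains to treat $\Phi=L_1L_2Q$, with $L_1,L_2$ linear and $Q$ quadratic. Let $q_{ij}$ and $l_{ij}$ be the coefficients of $X_iX_j$ in $Q$ and in $L_1L_2$. Then
\[
u_1=q_{01}l_{23}+q_{02}l_{13}+q_{12}l_{03}+q_{03}l_{12}+q_{13}l_{02}+q_{23}l_{01}.
\]
Call $j$ \emph{full} if $X_j$ occurs in both $L_1$ and $L_2$. The indices $0$ and $1$ are full. If $i$ and $j$ are full then $l_{ij}\in\{0,\pm2\}$, and otherwise $|l_{ij}|\le1$. Up to symmetry there are three cases.
\begin{itemize}
\item If $Q$ contains both $X_2^2$ and $X_3^2$, then all $q_{ij}$ vanish and $u_1=0$.
\item If $Q$ contains neither, then $2$ and $3$ are full by \eqref{eq:deg}, and $u_1$ is even.
\item If $Q$ contains $X_2^2$ but not $X_3^2$, then $q_{01}=q_{02}=q_{12}=0$. If $2$ is full then $u_1$ is even. Otherwise $|u_1|\le1+1+2=4$.
\end{itemize}
Every case contradicts $u_1=5$. This proves the first assertion of Theorem~\ref{thm:no}. The second follows from it and from \cite[Thm.~1.1]{gor}. \qed

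\section{Future directions}
Our results leave open two neighbouring questions, in which (1) is asked of a polynomial that need not satisfy (3).
\begin{enumerate}
\item For $\mathbf F$, the polynomial of \cite{gor} that satisfies (2) and (3) acquires property (1) when its variables are squared. Does $(\eta)$ have a representation satisfying (2) and (3) that acquires property (1) when the variables are replaced by suitable powers?
\item Does $\mathbf F$ have a representation in two variables satisfying (1) and (2)?
\end{enumerate}

\end{document}
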